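\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbC}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Moderate deviations of many--server queues\\
in the whole range of scalings\\ and comparison methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\section{Introduction}

Most of what is known about the transient behaviour of a queue with $n$ servers and nonexponential service times is asymptotic. Halfin and Whitt \cite{HalWhi81} let $n\to\infty$ with the traffic intensity within $O(1/\sqrt n)$ of unity and, for exponential service, obtained a diffusion limit for the number of customers present, $Q_n(t)$. Reed \cite{Ree09} treated i.i.d.\ service times with any distribution of finite mean, the limit solving a nonlinear renewal equation. Puhalskii and Reed \cite{PuhRee10} dispensed with critical loading and described the fluctuations of order $\sqrt n$ about a general fluid limit. For infinite--server queues, Pang and Whitt \cite{PanWhi13} allowed the service times to be dependent.

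Moderate deviations are fluctuations of order $b_n\sqrt n$, where
\begin{equation}\label{eq:range}
b_n\to\infty\,,\qquad b_n/\sqrt n\to0\,.
\end{equation}
They were studied for single--server queues by Puhalskii \cite{Puh99} and for shot noise processes by Anugu and Pang \cite{AnuPan24}. For the critically loaded many--server queue, a trajectorial Large Deviation Principle (LDP) for $(Q_n(t)-n)/(b_n\sqrt n)$ was conjectured in Puhalskii \cite{Puh22}. It was proved in Puhalskii \cite[Theorem 2.1]{Puh23} for i.i.d.\ service times with a continuous distribution of unbounded support, provided $b_n^3n^{1/b_n^2-1/2}\to0$. Puhalskii \cite[Theorem 3.1]{Puh25}, on the way to an LDP for the stationary distribution, admitted more general initial conditions and relaxed the growth condition to $b_n^6n^{1/b_n^2-1}\to0$. Either condition forces $b_n=o(n^{1/6})$.

In this paper the LDP is proved in the whole range \eqref{eq:range} and for every distribution of positive service times with finite mean. The hypotheses that remain, on $b_n$, on the initial number of customers and on the arrivals, are shown to be necessary as well as sufficient.

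The result is deduced from a theorem that assumes neither critical loading nor independence. The fluid input may be any continuous one, and the service times may depend on one another and on the arrivals. In this generality the LDP can fail in the Skorohod space, because trajectories of finite cost are only upper semicontinuous. It is shown to hold in a topology that is strong enough to control finite--dimensional distributions, maxima and integrals, and a necessary and sufficient condition is given for it to hold in the Skorohod space. The hypotheses on the service times are checked, again in the whole range \eqref{eq:range}, for functions of a Markov chain with a spectral gap.

The main difficulty is that the epochs at which customers enter service depend on the service times. In \cite{PuhRee10,Puh23,Ree09} this is dealt with by martingale arguments, which rely on independence. Here the process of entries into service is trapped between two nonrandom schedules, so that probabilistic estimates are needed only for infinite--server queues with nonrandom arrivals. The monotonicity behind this goes back to Kiefer and Wolfowitz \cite{KieWol55}; Gamarnik and Goldberg \cite{GamGol13} used it to bound the steady state in the Halfin--Whitt regime. The limit equation is that of \cite{PuhRee10}, and the passage to it is a form of the delta method for large deviations, cf.\ Gao and Zhao \cite{GaoZha11}.

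Section \ref{sec:results} describes the model and states the limit theorems, which are proved in Section \ref{sec:proofs}. Section \ref{sec:eval} deals with computing the deviation function and contains an example in which the LDP fails in the Skorohod space. Appendix \ref{sec:ld} collects the facts on large deviations that are used, and Appendix \ref{sec:renewal} those on the limit equation.

\section{Trajectorial moderate deviation theorems}\label{sec:results}

The $n$th queue has $n$ servers and unlimited waiting room, and customers are served in the order of arrival. Let $Q_n^{(0)}(t)$ be the number of those customers in service at time $0$ who are still present at $t$, so that $Q_n^{(0)}(0)=Q_n(0)\wedge n$. Let $A_n(t)$ and $\hat A_n(t)$ be the numbers of arrivals and of entries into service, respectively, during $(0,t]$. Batch arrivals are allowed. The service times $\eta_1,\eta_2,\ldots$ are numbered in the order of entry into service and have a common distribution function $F$ with $F(0)=0$. Unless stated otherwise, nothing more is assumed about $F$ or about the joint law of these random objects, which may depend on $n$.

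Let $\D$ be the Skorohod space $\D(\R_+,\R)$, let $\bbB$ be the set of locally bounded Borel functions on $\R_+$, and let $\bbC_0$ be the set of continuous functions on $\R_+$ that vanish at $0$. Write
\[
\norm f_T=\sup_{t\in[0,T]}\abs{f(t)}\,,\qquad F*f(t)=\int_{[0,t]}f(t-s)\,dF(s)\,.
\]
A \emph{schedule} is a nondecreasing rightcontinuous $\Z_+$--valued function on $\R_+$ or on $[0,T]$. It is taken to be zero at negative times. For a schedule $S$, let
\[
D[S](t)=\sum_{i\ge1}\ind{S(t-\eta_i)\ge i}\,,\qquad M[S]=D[S]-F*S\,.
\]
Thus, $D[S]$ counts the departures when customers enter service according to $S$. It is a schedule, it is nondecreasing in $S$, and $ED[S]=F*S$ for nonrandom $S$. With
\[
N_n=(Q_n(0)-n)^++A_n\,,\qquad R_n=n-Q_n^{(0)}\,,\qquad D_n=D[\hat A_n]\,,
\]
the equations of the queue, cf.\ \cite{PuhRee10,Puh23}, are
\begin{equation}\label{eq:queue}
Q_n-n=N_n-R_n-D_n\,,\qquad \hat A_n=N_n-(Q_n-n)^+=N_n\wedge(R_n+D_n)\,.
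\end{equation}

Throughout, $b_n\to\infty$, $c_n=b_n\sqrt n$ and $\epsilon_n=c_n/n$. Random elements $Z_n$ of a topological space obey the LDP with deviation function $I$ if the sets $\{I\le\gamma\}$ are compact and
\[
\liminf_{n\to\infty}\frac1{b_n^2}\ln P(Z_n\in G)\ge-\inf_GI\,,\qquad
\limsup_{n\to\infty}\frac1{b_n^2}\ln P(Z_n\in H)\le-\inf_HI
\]
for all open $G$ and closed $H$. For nonmeasurable events, inner probability is meant in lower bounds and outer probability in upper bounds. Events $\Omega_n$ are called \emph{negligible} if $P(\Omega_n)^{1/b_n^2}\to0$.

The Halfin--Whitt regime is considered first. Suppose that $F$ has finite mean $1/\mu$, let $F_0(t)=\mu\int_0^t(1-F(s))\,ds$, and fix $\beta\in\R$, $q_0\in\R$ and $\sigma>0$. Let $\mathbb H$ be the Hilbert space of triples
\[
\mathbf h=(\dot w^0,\dot w,\dot k)\in\mathbb L_2([0,1])\times\mathbb L_2(\R_+)\times\mathbb L_2([0,1]\times\R_+)
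\]
such that $\int_0^1\dot w^0(x)\,dx=0$ and $\int_0^1\dot k(x,s)\,dx=0$ for almost all $s$. For $q\in\D$, let $I^Q(q)$ be the infimum of $\norm{\mathbf h}^2/2$ over those $\mathbf h\in\mathbb H$ for which, for all $t$,
\begin{multline}\label{eq:hw}
q(t)=(1-F(t))q_0^+-(1-F_0(t))q_0^--\beta F_0(t)+F*q^+(t)+\int_0^{F_0(t)}\dot w^0(x)\,dx\\
+\sigma\int_0^t(1-F(t-s))\dot w(s)\,ds+\mu\int_0^t\int_0^{F(t-s)}\dot k(x,\mu s)\,dx\,ds\,,
\end{multline}
with $\inf\emptyset=\infty$. For continuous $F$, this is the deviation function of \cite{Puh23}.

\begin{theorem}\label{the:hw}
Suppose that the $\eta_i$ are i.i.d.\ with mean $1/\mu$ and that $Q_n^{(0)}(t)=\sum_{i\le Q_n(0)\wedge n}\ind{\eta_i^{(0)}>t}$, where the $\eta_i^{(0)}$ are i.i.d.\ with distribution function $F_0$. Suppose that $Q_n(0)$, $A_n$, $(\eta_i)$ and $(\eta_i^{(0)})$ are independent. Then the processes $X_n=(Q_n-n)/c_n$ obey the LDP in $\D$ with deviation function $I^Q$ if and only if the following three conditions hold:
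\begin{enumerate}
\item $b_n/\sqrt n\to0$;
\item the events $\{\abs{X_n(0)-q_0}>\delta\}$ are negligible for every $\delta>0$;
\item the processes $Y_n(t)=(A_n(t)-n\mu t)/c_n$ obey the LDP in $\D$ with the deviation function $I^Y$ that equals $\int_0^\infty(\dot y(t)+\beta\mu)^2\,dt/(2\sigma^2)$ for absolutely continuous $y\in\bbC_0$ and is infinite otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition 3 combines the heavy traffic condition of \cite{Puh23} with the LDP assumed there for the centred arrival processes. Sufficient conditions for renewal arrivals can be found in \cite{Puh99}.
\end{remark}

General loads are considered next. A \emph{fluid input} consists of a number $\bar q_0\ge0$, a nondecreasing function $a\in\bbC_0$, and a continuous nonincreasing function $\bar q^{(0)}\ge0$ with $\bar q^{(0)}(0)=\bar q_0\wedge1$. The equations
\begin{equation}\label{eq:fluid}
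\bar q=\bar q^{(0)}+(\bar q_0-1)^++a-F*\hat a\,,\qquad \hat a=(\bar q_0-1)^++a-(\bar q-1)^+
\end{equation}
have a unique solution $(\bar q,\hat a)\in\bbB^2$. Both functions are continuous, $\hat a$ is nondecreasing, $\hat a(0)=0$ and $\bar q(0)=\bar q_0$, see Appendix \ref{sec:renewal}. Let
\[
X_n=\frac{Q_n-n\bar q}{c_n}\,,\quad X_n^{(0)}=\frac{Q_n^{(0)}-n\bar q^{(0)}}{c_n}\,,\quad Y_n=\frac{A_n-na}{c_n}\,,\quad \Theta_n=-\frac{M[\lfloor n\hat a\rfloor]}{c_n}\,.
\]
The schedule in $\Theta_n$ is nonrandom, so $\xi_n=(X_n(0),X_n^{(0)},Y_n,\Theta_n)$ does not involve the dynamics of the queue. Let
\[
\varphi(t,u)=u\,\ind{\bar q(t)>1}+u^+\ind{\bar q(t)=1}\,.
\]
For $\xi=(x_0,x^{(0)},y,\theta)\in\R\times\D^3$, let $\Phi(\xi)$ be the unique solution $x\in\bbB$ of
\begin{equation}\label{eq:limit}
x=x^{(0)}+y-F*y+\theta+(1-F)\varphi(0,x_0)+F*\varphi(\cdot,x(\cdot))\,.
\end{equation}

A \emph{tube} is a set of the form
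\[
\bigl\{x\in\bbB:\ \inf_{t\le T}(x(t)-l(t))>0\,,\ \inf_{t\le T}(h(t)-x(t))>0\bigr\}\,,
\]
where $T>0$, $l\in\bbB$ and $h$ is continuous. The tubes generate the \emph{tube topology} on $\bbB$. At a continuous function, it has the same neighbourhoods as the topology of locally uniform convergence. An upper semicontinuous $x\in\bbB$ is a decreasing limit of continuous functions. Hence the values at fixed times, the suprema over compact sets and the maps into $\mathbb L_p([0,T])$, $1\le p<\infty$, are tube continuous at such an $x$.

One of the following two conditions is imposed on the service times.
\begin{itemize}
\item[(E1)] For all $T>0$, $\delta>0$ and all nonrandom schedules $S_n$ with $\norm{S_n-n\hat a}_T=O(c_n)$, the events $\{\norm{M[S_n]-M[\lfloor n\hat a\rfloor]}_T>\delta c_n\}$ are negligible.
\item[(E2)] $\bar q\equiv1$, $\hat a(t)=\mu t$ with $\mu>0$, and the sequence $M[\lfloor n\mu(\cdot\wedge u)\rfloor]/c_n$ is $\bbC$--exponentially tight (see Appendix \ref{sec:ld}) for every $u>0$.
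\end{itemize}

\begin{theorem}\label{the:general}
Suppose that $b_n/\sqrt n\to0$ and that either (E1) or (E2) holds. Suppose that $\xi_n$ obeys the LDP in $\R\times\D^3$ with a deviation function $J$ that is finite only if $x^{(0)}$, $y$ and $\theta$ are continuous. Let $I(x)=\inf\{J(\xi):\,\Phi(\xi)=x\}$.
\begin{enumerate}
\item The sequence $X_n$ obeys the LDP in the tube topology with deviation function $I$, and $I$ is finite only at upper semicontinuous functions. If a map $\Psi$ from $\bbB$ to a metric space is tube continuous at these functions, then $\Psi(X_n)$ obeys the LDP with deviation function $u\mapsto\inf\{I(x):\,\Psi(x)=u\}$.
\item The sequence $X_n$ obeys an LDP in $\D$ if and only if $I$ is finite only at continuous functions. The deviation function is then $I$.
\item For the LDP in $\D$, it is sufficient that
\begin{equation}\label{eq:reg}
P\bigl(\bar q((t-\eta_1)^+)\ge1\bigr)\ \text{ and }\ P\bigl(\bar q((t-\eta_1)^+)>1\bigr)\ \text{ be continuous in }t\,.
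\end{equation}
This is also necessary if, for every $T$, $I$ is finite at some function that is positive on $[0,T]$ and at some function that is negative on $[0,T]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:reg} holds for every $F$ if $\bar q\equiv1$, and for every fluid input if $F$ is absolutely continuous. A regularity condition of this kind is used in \cite{PuhRee10} for weak convergence.
\end{remark}

\begin{remark}
Under (E2), which is the Halfin--Whitt case, no mixing condition is imposed: the LDP passes from the input to the queue whatever the dependence. Furthermore, the proof of Theorem \ref{the:general} does not use the relation between the rate $b_n^2$ and the scale $c_n$. It needs only that $b_n\to\infty$, $c_n\to\infty$ and $c_n/n\to0$.
\end{remark}

Say that the service times have a \emph{spectral gap} if $\eta_i$ is a fixed measurable function of $\zeta_i$, where $(\zeta_i)$ is a stationary Markov chain, not depending on $n$, such that some power of its transition operator has norm less than $1$ on the mean zero functions of $\mathbb L_2(\pi)$. Here $\pi$ is the law of $\zeta_1$, and the state space is arbitrary. Examples are i.i.d.\ sequences, functions of a moving window of an i.i.d.\ sequence, sequences modulated by an irreducible aperiodic finite chain, and functions of a stationary Gaussian autoregression of order one. With $(\eta_i)$ extended to a stationary sequence on $\Z$, let
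\begin{equation}\label{eq:cov}
K(t,t')=\int_{\R_+}\sum_{k\in\Z}\Cov\bigl(\ind{\eta_0\le t-s},\ind{\eta_k\le t'-s}\bigr)\,d\hat a(s)\,,
\end{equation}
cf.\ \cite{PanWhi13}. For continuous $\theta$, let
\begin{equation}\label{eq:itheta}
I^\Theta(\theta)=\sup\Bigl(\sum_j\lambda_j\theta(t_j)-\frac12\sum_{j,j'}\lambda_j\lambda_{j'}K(t_j,t_{j'})\Bigr)\,,
\end{equation}
the supremum being over finite collections of $\lambda_j\in\R$ and $t_j\in\R_+$. For other $\theta\in\D$, let $I^\Theta(\theta)=\infty$.

\begin{theorem}\label{the:gap}
Suppose that $b_n/\sqrt n\to0$ and that the service times have a spectral gap. Then, for every fluid input, (E1) holds and $\Theta_n$ obeys the LDP in $\D$ with deviation function $I^\Theta$.

Suppose, in addition, that $(X_n(0),X_n^{(0)},Y_n)$ is independent of $(\eta_i)$ and obeys the LDP with a deviation function $J_0$ that is finite only if $x^{(0)}$ and $y$ are continuous. Then Theorem \ref{the:general} applies with $J(\xi)=J_0(x_0,x^{(0)},y)+I^\Theta(\theta)$.
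\end{theorem}

Theorems \ref{the:general} and \ref{the:gap} do not require the service times to have any finite moments.

\section{Proofs of Theorems \ref{the:hw}, \ref{the:general} and \ref{the:gap}}\label{sec:proofs}

Theorem \ref{the:general} is proved first, along the following lines. If $\xi_n$ is close to a given $\xi$, then a nonrandom function $B_n$ nearly solves the equation for $\hat A_n$. Raising and lowering $B_n$ by a small multiple of $c_ne^t$ produces a supersolution and a subsolution, between which $\hat A_n$ must lie (Lemmas \ref{le:compare} and \ref{le:trap}). This locates $X_n$, and the LDP follows from Lemma \ref{le:contraction}. Theorem \ref{the:gap} rests on the estimate in Lemma \ref{le:mgf}. Together they yield the sufficiency in Theorem \ref{the:hw}. For the necessity, the trapping argument is used to recover the arrivals from the queue.

Let $\kappa=Ee^{-\eta_1}<1$ and $L=3/(1-\kappa)$. Note that
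\begin{equation}\label{eq:kappa}
\abs{F*f(t)}\le\kappa e^t\sup_{s\le t}e^{-s}\abs{f(s)}\,.
\end{equation}
Fix $T>0$. Call a map $\Lambda$ of the set of bounded Borel functions on $[0,T]$ into itself \emph{admissible} if it takes schedules to schedules and
\begin{equation}\label{eq:adm}
\Lambda f(t)-\Lambda f'(t)\le\sup_{s\le t}\,(f(s)-f'(s))^+\,.
\end{equation}
Given $r>0$ and a continuous function $B$ on $[0,T]$, let $\omega(t)=Lre^t$ and define the schedules
\begin{equation}\label{eq:barriers}
\ol S(t)=\Bigl\lfloor\inf_{s\in[t,T]}(B(s)+\omega(s))\Bigr\rfloor^+,\qquad
\ul S(t)=\Bigl\lfloor\sup_{s\in[0,t]}(B(s)-\omega(s))\Bigr\rfloor^+.
\end{equation}
The first lemma holds pathwise.

\begin{lemma}\label{le:compare}
Let $\Lambda$ be admissible and let $\hat A$ be a schedule with $\hat A=\Lambda D[\hat A]$. If $\norm{\Lambda f-B}_T\le r$ and, on $[0,T]$,
\begin{equation}\label{eq:twosided}
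D[\ol S]\le f+2r+\kappa\omega\,,\qquad D[\ul S]\ge f-2r-\kappa\omega\,,
\end{equation}
then $\norm{D[\hat A]-f}_T\le Le^Tr$.
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be schedules with $S\le\Lambda D[S]$ and $\Lambda D[S']\le S'$, and let $\tau=\min\{\eta_i:\,i\le S(T)\vee1\}>0$. Suppose that $S\le S'$ on $[0,t)$, which is vacuously true for $t=0$. Then $D[S]\le D[S']$ on $[0,t+\tau)\cap[0,T]$, and so $S\le S'$ there by \eqref{eq:adm}. By induction, $S\le S'$ on $[0,T]$.

By \eqref{eq:adm} and \eqref{eq:twosided}, $\Lambda D[\ol S]\le B+3r+\kappa\omega\le B+\omega$. Since $\Lambda D[\ol S]$ is a schedule, it follows that $\Lambda D[\ol S]\le\ol S$. Likewise, $\Lambda D[\ul S]\ge B-\omega$, so that $\Lambda D[\ul S]\ge\ul S$. By the first paragraph, $\ul S\le\hat A\le\ol S$. Hence $D[\ul S]\le D[\hat A]\le D[\ol S]$, and \eqref{eq:twosided} gives $\abs{D[\hat A]-f}\le2r+\kappa\omega\le\omega$.
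\end{proof}

\begin{lemma}\label{le:trap}
Let $b_n/\sqrt n\to0$, and let $\Lambda_n$ be random admissible maps with $\hat A_n=\Lambda_nD_n$ on $[0,T]$. Let $v_n$ be nonrandom continuous functions with $\sup_n\norm{v_n}_T<\infty$, and let
\begin{equation}\label{eq:Bf}
B_n=n\hat a+c_nv_n\,,\qquad f_n=F*B_n-c_n\Theta_n\,.
\end{equation}
Suppose that either (E1) holds, or (E2) holds and $v_n=v\in\bbC_0$ for all $n$. Then, for every $\delta>0$, the events
\[
\bigl\{\norm{\Lambda_nf_n-B_n}_T\le\delta c_n\,,\ \norm{D_n-f_n}_T>Le^T\delta c_n\bigr\}
\]
are negligible.
\end{lemma}

\begin{proof}
Define $\omega$, $\ol S$ and $\ul S$ as in \eqref{eq:barriers} with $B=B_n$ and $r=\delta c_n$. They are nonrandom, and $r\ge1$ for large $n$. By Lemma \ref{le:compare}, it suffices to prove that, outside negligible events, $\norm{\Lambda_nf_n-B_n}_T\le r$ implies \eqref{eq:twosided} with $f=f_n$.

Suppose that (E1) holds. As $n\hat a$ is nonnegative and nondecreasing, both $\ol S$ and $\ul S$ are within $O(c_n)$ of it. So it may be assumed that
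\begin{equation}\label{eq:close}
\norm{M[\ol S]+c_n\Theta_n}_T\le r\,,\qquad\norm{M[\ul S]+c_n\Theta_n}_T\le r\,.
\end{equation}
It is shown first that $B_n+\omega\ge0$. If $B_n(t_0)+\omega(t_0)<0$, then $\ol S=0$ on $[0,t_0]$, so that $\abs{c_n\Theta_n}\le r$ there. Since $\Lambda_n0\ge0$, \eqref{eq:adm} yields, for $t\le t_0$,
\[
-B_n(t)\le r+\Lambda_n0(t)-\Lambda_nf_n(t)\le2r+\sup_{s\le t}F*B_n^-(s)\,.
\]
By \eqref{eq:kappa}, $B_n^-(t_0)\le2re^{t_0}/(1-\kappa)<\omega(t_0)$, which is a contradiction. Thus $\ol S\le B_n+\omega$. Also, $\ul S\ge B_n-\omega-1$. As $D[S]=F*S+M[S]$, \eqref{eq:twosided} follows from \eqref{eq:kappa} and \eqref{eq:close}.

Suppose that (E2) holds. Let $s_i=i/(n\mu)$ and, for $t\in\R$,
\[
M_{n,u}(t)=\sum_{i:\,s_i\le u}\bigl(\ind{s_i+\eta_i\le t}-F(t-s_i)\bigr)\,.
\]
This equals $M[\lfloor n\mu(\cdot\wedge u)\rfloor](t)$ for $t\ge0$ and vanishes for $t\le0$. The functions
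\[
\ol w(s)=v(s^+\wedge T)+L\delta e^{s\wedge T}\,,\qquad\ul w(s)=v(s^+\wedge T)-L\delta e^{s\wedge T}
\]
are bounded and uniformly continuous on $\R$. Choose $0=u_0<\ldots<u_m=T+1$ and functions $\ol z$, $\ul z$ that are constant on each $(u_{j-1},u_j]$ and satisfy $\abs{\ol z-\ol w-\delta/2}\le\delta/4$ and $\abs{\ul z-\ul w+\delta/2}\le\delta/4$ there. For large $n$, all real $s\le T$ and all $i\ge1$ with $s_i\le T+1$,
\begin{align*}
i\le n\mu s+c_n\ol w(s)&\ \Rightarrow\ i\le n\mu s+c_n\ol z(s_i)\ \Rightarrow\ i\le n\mu s+c_n\ol w(s)+r\,,\\
i\le n\mu s+c_n\ul w(s)-r&\ \Rightarrow\ i\le n\mu s+c_n\ul z(s_i)\ \Rightarrow\ i\le n\mu s+c_n\ul w(s)\,.
\end{align*}
Indeed, the three inequalities in a line are all true or all false unless $s-s_i=O(\epsilon_n)$, and in that case uniform continuity applies. If $s_i>T+1$, the outer inequalities are false. Let
\[
\ol D(t)=\sum_{i:\,s_i\le T+1}\ind{s_i+\eta_i\le t+\epsilon_n\ol z(s_i)/\mu}\,,
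\]
and define $\ul D$ in the same way with $\ul z$. Use the implications with $s=t-\eta_i$, noting that the last inequality of the second line forces $s\ge0$. It follows that, on $[0,T]$, $D[\ol S]\le\ol D$, $D[\ul S]\ge\ul D$ and
\[
E\ol D\le F*B_n^++\kappa\omega+r\,,\qquad E\ul D\ge F*B_n-\kappa\omega-r-1\,.
\]
Here $\norm{B_n^+-B_n}_T=o(c_n)$ because $v\in\bbC_0$. Finally,
\[
\ol D(t)-E\ol D(t)=\sum_{j=1}^m(M_{n,u_j}-M_{n,u_{j-1}})\bigl(t+\epsilon_n\ol z(u_j)/\mu\bigr)\,.
\]
The time shifts tend to $0$. So, by (E2), outside negligible events this sum is within $r/2$ of $M_{n,T+1}(t)=-c_n\Theta_n(t)$ for all $t\in[0,T]$. The same is true of $\ul D-E\ul D$, and \eqref{eq:twosided} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:general}]
For $\epsilon>0$, let
\[
\varphi_\epsilon(t,u)=\epsilon^{-1}\bigl((\bar q(t)-1+\epsilon u)^+-(\bar q(t)-1)^+\bigr)\,.
\]
This function is continuous, and it is nondecreasing and $1$--Lipschitz in $u$. By convexity, $\varphi_\epsilon\downarrow\varphi$ as $\epsilon\downarrow0$. For $u$ in a bounded set and small $\epsilon$, $\varphi_\epsilon(0,u)=\varphi(0,u)$.

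Fix $\xi=(x_0,x^{(0)},y,\theta)$ with $J(\xi)<\infty$. Every neighbourhood of $\xi$ contains $\xi_n$ with positive probability for large $n$. Since $Y_n(0)=\Theta_n(0)=0$ and $X_n^{(0)}(0)=X_n(0)-\varphi_{\epsilon_n}(0,X_n(0))$, it follows that
\begin{equation}\label{eq:start}
y(0)=\theta(0)=0\,,\qquad x^{(0)}(0)+\varphi(0,x_0)=x_0\,.
\end{equation}
Let $x=\Phi(\xi)$, so that $x(0)=x_0$. For $\epsilon$ so small that $\varphi_\epsilon(0,x_0)=\varphi(0,x_0)$, let $x_\epsilon$ solve \eqref{eq:limit} with $\varphi_\epsilon$ in place of $\varphi$. By Lemma \ref{le:renewal} and \eqref{eq:start}, the $x_\epsilon$ are continuous and $x_\epsilon\downarrow x$ pointwise. In particular, $x$ is upper semicontinuous.

Lemma \ref{le:trap} is applied, for large $n$, with
\[
\Lambda_nf=N_n\wedge(R_n+f)=N_n-(N_n-R_n-f)^+\,,\qquad v_n=\varphi(0,x_0)+y-\varphi_{\epsilon_n}(\cdot,x_{\epsilon_n}(\cdot))\,.
\]
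The map $\Lambda_n$ is admissible and $\hat A_n=\Lambda_nD_n$ by \eqref{eq:queue}. The $v_n$ belong to $\bbC_0$ and are uniformly bounded on $[0,T]$. Under (E2) they do not depend on $n$, as $\varphi_\epsilon(t,u)=u^+$. Let $N_n^\xi=n(\bar q_0-1)^++na+c_n(\varphi(0,x_0)+y)$. By \eqref{eq:fluid}, \eqref{eq:Bf} and the equation for $x_\epsilon$,
\begin{gather*}
B_n=N_n^\xi-\bigl(n(\bar q-1)+c_nx_{\epsilon_n}\bigr)^+\,,\\
n(\bar q-1)+c_nx_{\epsilon_n}=N_n^\xi-(n-n\bar q^{(0)}-c_nx^{(0)})-(F*B_n-c_n\theta)\,.
\end{gather*}
Write $\norm{\xi_n-\xi}_T$ for the greatest of the four distances between the components, and suppose that it is at most $\delta$. Then $N_n$ is within $2\delta c_n$ of $N_n^\xi$, and $N_n-R_n-f_n$ is within $4\delta c_n$ of $n(\bar q-1)+c_nx_{\epsilon_n}$. Hence $\norm{\Lambda_nf_n-B_n}_T\le6\delta c_n$. By Lemma \ref{le:trap} and the first equation in \eqref{eq:queue}, for all $T$ and $\delta$, the events
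\begin{equation}\label{eq:local}
\bigl\{\norm{\xi_n-\xi}_T\le\delta\,,\ \norm{X_n-x_{\epsilon_n}}_T>(4+6Le^T)\delta\bigr\}\quad\text{are negligible.}
\end{equation}
Since $\xi$ is continuous, $\{\xi':\,\norm{\xi'-\xi}_T\le\delta\}$ is a neighbourhood of $\xi$ in $\R\times\D^3$.

Let a tube contain $x$, so that $l+2\gamma<x<h-2\gamma$ on $[0,T]$ for some $\gamma>0$. The compact sets $\{t\le T:\,x_\epsilon(t)\ge h(t)-2\gamma\}$ decrease to the empty set as $\epsilon\downarrow0$. Therefore $l+2\gamma<x_{\epsilon_n}<h-2\gamma$ on $[0,T]$ for large $n$, and the tube contains every function within $\gamma$ of $x_{\epsilon_n}$ on $[0,T]$. By Lemma \ref{le:renewal}, $\Phi$ is continuous on $\{J<\infty\}$ for locally uniform convergence, hence for the tube topology. The latter is Hausdorff on the upper semicontinuous functions. So \eqref{eq:local} shows that Lemma \ref{le:contraction} applies both to $X_n$ and to $\Psi(X_n)$. Part 1 is proved.

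If $x$ is continuous, then each of its neighbourhoods in $\D$ contains the intersection of $\D$ with a tube about $x$. So Lemma \ref{le:contraction} also gives the sufficiency in part 2.

Conversely, let $X_n$ obey the LDP in $\D$ with deviation function $I'$. Let $J(\xi)<\infty$ and $H=\{I'\le J(\xi)\}$, a compact set. For each $k$, by \eqref{eq:local} and the two LDPs,
\[
\liminf_{n\to\infty}P\bigl(\norm{X_n-x_{\epsilon_n}}_k\le1/k\bigr)^{1/b_n^2}\ge e^{-J(\xi)}>\limsup_{n\to\infty}P\bigl(\operatorname{dist}(X_n,H)\ge1/k\bigr)^{1/b_n^2}\,.
\]
Hence, for some $n_k\ge k$, a trajectory of $X_{n_k}$ is within $1/k$ both of $H$ and, on $[0,k]$, of $x_{\epsilon_{n_k}}$. It follows that a subsequence of the $x_{\epsilon_{n_k}}$ converges in $\D$. These functions being continuous, the convergence is locally uniform. So their pointwise limit $x$ is continuous. Part 2 is proved.

For part 3, let $\chi_1=\ind{\bar q\ge1}$, $\chi_2=\ind{\bar q>1}$ and $\mathsf Tf(t)=Ef((t-\eta_1)^+)$. Equation \eqref{eq:limit} reads
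\begin{equation}\label{eq:split}
x=z+\mathsf T(x^+\chi_1)-\mathsf T(x^-\chi_2)\,,\qquad x(0)=x_0\,,
\end{equation}
where $z=x^{(0)}+y-F*y+\theta$ is continuous. Let $\chi$ be $\chi_1$ or $\chi_2$, let $t_k\to t$ in $[0,T]$, and let $\Delta_k=\chi((t_k-\eta_1)^+)-\chi((t-\eta_1)^+)$. For continuous $w$,
\[
\mathsf T(w\chi)(t_k)-\mathsf T(w\chi)(t)=E\bigl(w((t-\eta_1)^+)\Delta_k\bigr)+o(1)\,.
\]
By semicontinuity, $\Delta_k^+\to0$ if $\chi=\chi_1$, and $\Delta_k^-\to0$ if $\chi=\chi_2$. So, if $\mathsf T(w\chi)$ is continuous on $[0,T]$ for one positive continuous $w$, then $E\abs{\Delta_k}\to0$, and $\mathsf T(w\chi)$ is continuous on $[0,T]$ for every continuous $w$.

Condition \eqref{eq:reg} says that $\mathsf T\chi_1$ and $\mathsf T\chi_2$ are continuous. Under it, the Picard iterates for \eqref{eq:limit} that start from the constant $x_0$ are continuous and equal $x_0$ at $0$, so $x$ is continuous. Conversely, if a solution $x$ of \eqref{eq:split} is continuous and positive on $[0,T]$, then $\mathsf T(x\chi_1)=x-z$ is continuous on $[0,T]$, and hence so is $\mathsf T\chi_1$. A negative solution gives the same for $\mathsf T\chi_2$. Part 3 now follows from part 2.
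\end{proof}

The next lemma is proved by a version of the spectral method of Nagaev \cite{Nag57}; see Lezaud \cite{Lez98} for related exponential bounds.

\begin{lemma}\label{le:mgf}
Let $(\zeta_i)$ be as in the definition of a spectral gap. There exist $\alpha_0>0$ and $C$ with the following property. Let $f_1,\ldots,f_N$ be real measurable functions with $\pi(f_i)=0$ and $\abs{f_i}\le\alpha<\alpha_0$, let $\Sigma=\sum_if_i(\zeta_i)$ and let $V\ge\sum_i\pi(f_i^2)$. Then
\[
\ln Ee^\Sigma\le CV\qquad\text{and}\qquad\bigl|\ln Ee^\Sigma-\tfrac12\Var\Sigma\bigr|\le C\alpha V\,.
\]
\end{lemma}

\begin{proof}
Let $\mathsf P$ be the transition operator on complex $\mathbb L_2(\pi)$ and let $\mathsf Rf=\mathsf Pf-\pi(f)$. By hypothesis, $\norm{\mathsf R^j}\le C_0\varrho^j$ for all $j\ge0$ and some $\varrho\in(0,1)$. The norm $\norm f_*=\sup_{j\ge0}\varrho^{-j}\norm{\mathsf R^jf}$ satisfies $\norm f\le\norm f_*\le C_0\norm f$ and $\norm{\mathsf Rf}_*\le\varrho\norm f_*$. Choose $\alpha_0\le1/6$ so small that
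\[
\varrho_1=\varrho\,\frac{1+2C_0\alpha_0}{1-3\alpha_0}\le1-2C_0\alpha_0\,.
\]
Let, for the moment, the $f_i$ be complex with $\pi(f_i)=0$ and $\abs{f_i}\le\alpha_0$. Let $g_i=e^{f_i}-1$, so that $\abs{g_i}\le2\abs{f_i}$ and $\abs{\pi(g_i)}\le\norm{f_i}^2$. Starting from $u_{N+1}=0$, define
\[
\lambda_i=1+\pi(g_i)+\pi(g_iu_{i+1})\,,\qquad u_i=\lambda_i^{-1}\mathsf R(u_{i+1}+g_i+g_iu_{i+1})\,.
\]
If $\norm{u_{i+1}}_*\le1$, then
\[
\abs{\lambda_i-1}\le\norm{f_i}^2+2\norm{f_i}\norm{u_{i+1}}_*\le3\alpha_0\,,\qquad
\norm{u_i}_*\le\varrho_1\norm{u_{i+1}}_*+2C_0\norm{f_i}\le1\,.
\]
So these bounds hold for all $i$. The second one gives $\sum_i\norm{u_i}_*^2\le(2C_0/(1-\varrho_1))^2\sum_i\norm{f_i}^2$, and then the first one gives $\sum_i\abs{\ln\lambda_i}\le C_1\sum_i\norm{f_i}^2$ for a constant $C_1$. Since $\pi(u_i)=0$ and $\mathsf P(e^{f_i}(1+u_{i+1}))=\lambda_i(1+u_i)$, one has $Ee^\Sigma=\prod_i\lambda_i$.

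Now let the $f_i$ be as in the statement, and apply the above to the $zf_i$. It follows that $\psi(z)=z^{-2}\ln Ee^{z\Sigma}$ is analytic and bounded by $C_1V$ in the disc $\abs z<\alpha_0/\alpha$. Also, $\psi(0)=\Var\Sigma/2$. By the Schwarz lemma, $\abs{\psi(1)-\psi(0)}\le2C_1V\alpha/\alpha_0$.
\end{proof}

Applying the lemma to a small multiple of $x\Sigma/V$ and using Markov's inequality yields a constant $C_2$ such that, if $\pi(f_i)=0$, $\abs{f_i}\le2$ and $\sum_i\pi(f_i^2)\le V$, then
\begin{equation}\label{eq:bernstein}
P(\abs\Sigma>x)\le2\exp\Bigl(-\frac{x^2}{C_2V}\Bigr)\,,\qquad0<x\le V\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{the:gap}]
The proof uses only that $\hat a$ is nonnegative, nondecreasing and rightcontinuous and that $d=F*\hat a$ is continuous. Let $\hat a=0$ at negative times and $S_n'=\lfloor n\hat a\rfloor$, so that $0\le nd-F*S_n'\le1$.

Let $S_n$ be as in (E1). Choose $0=t_0<\ldots<t_m=T$ with $m=O(n)$ such that $F*(S_n+S_n')$ increases by at most $1$ on each $[t_j,t_{j+1})$. For $s$ and $s'$ in the same such interval, $M[S_n](s)-M[S_n'](s')$ is the centred sum of the variables
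\[
\ind{S_n(s-\eta_i)\ge i}-\ind{S_n'(s'-\eta_i)\ge i}\,.
\]
Their second moments add up to at most $\norm{S_n-S_n'}_T+1=O(c_n)$. By \eqref{eq:bernstein}, the centred sum exceeds $\delta c_n$ in absolute value with probability at most $2e^{-\gamma c_n}$, where $\gamma>0$ does not depend on $n$, $s$ or $s'$. The bound also holds for $s=s'=T$, and it extends to left limits at $t_{j+1}$. By monotonicity, for $t\in[t_j,t_{j+1})$,
\begin{multline*}
M[S_n](t_j)-M[S_n'](t_{j+1}-)-1\le M[S_n](t)-M[S_n'](t)\\
\le M[S_n](t_{j+1}-)-M[S_n'](t_j)+1\,.
\end{multline*}
Hence $P(\norm{M[S_n]-M[S_n']}_T>\delta c_n+1)=O(ne^{-\gamma c_n})$. Since $c_n/(b_n^2+\ln n)\to\infty$, (E1) holds.

Next, fix $\delta>0$, $\gamma>0$ and an interval $[s,s']$ on which $d$ increases by at most $\gamma$. Split it in two repeatedly, so that $d$ increases by at most $\gamma2^{-k}$ on each of the $2^k$ intervals of level $k$. Stop at the first level $k_n$ with $n\gamma2^{-k_n}\le\delta c_n$. For large $n$ and $k\le k_n$, \eqref{eq:bernstein} applies to the increment of $M[S_n']$ over an interval of level $k$, with $V=2n\gamma2^{-k}\ge\delta c_n$ and $x=\delta c_n2^{-k/4}$. So, outside an event of probability at most
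\[
p_n=\sum_{k\ge0}2^{k+1}\exp\Bigl(-\frac{\delta^2b_n^22^{k/2}}{2C_2\gamma}\Bigr)\,,
\]
all these increments are at most $\delta c_n2^{-k/4}$ in absolute value. An endpoint $t$ of an interval of level $k_n$ is reached from $s$ by using at most one interval of each level, so $\abs{\Theta_n(t)-\Theta_n(s)}\le7\delta$. By monotonicity, $\abs{\Theta_n(t)-\Theta_n(s)}\le8\delta+1/c_n$ for all $t\in[s,s']$. Since $p_n^{1/b_n^2}\to\exp(-\delta^2/(2C_2\gamma))$, which tends to $0$ with $\gamma$, the sequence $\Theta_n$ satisfies \eqref{eq:modulus}.

Finally, $b_n^2\sum_j\lambda_j\Theta_n(t_j)$, for fixed $\lambda_j$ and $t_j$, is a sum as in Lemma \ref{le:mgf} with $\alpha=O(\epsilon_n)$ and $V=O(b_n^2)$. Therefore
\[
\frac1{b_n^2}\ln E\exp\Bigl(b_n^2\sum_j\lambda_j\Theta_n(t_j)\Bigr)=\frac1{2n}\Var\Bigl(\sum_j\lambda_jM[S_n'](t_j)\Bigr)+O(\epsilon_n)\,.
\]
The quantity $\Cov(M[S_n'](t),M[S_n'](t'))/n$ is the sum over $k\in\Z$ of
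\[
\frac1n\sum_{i\ge1\vee(1-k)}\Cov\bigl(\ind{n\hat a(t-\eta_0)\ge i},\ind{n\hat a(t'-\eta_k)\ge i+k}\bigr)\,.
\]
This term is $O(\varrho^{\abs k})$ uniformly in $n$, with $\varrho$ as in the proof of Lemma \ref{le:mgf}. With $\eta'$ an independent copy of $\eta_0$, it converges to
\[
E\bigl(\hat a(t-\eta_0)\wedge\hat a(t'-\eta_k)\bigr)-E\bigl(\hat a(t-\eta_0)\wedge\hat a(t'-\eta')\bigr)\,,
\]
which is the $k$th term of \eqref{eq:cov}. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DemZei98} gives the finite--dimensional LDPs, and Theorem \ref{the:known} gives the LDP for $\Theta_n$ with deviation function \eqref{eq:itheta}. The last assertion follows by independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:hw}]
Take the fluid input $\bar q_0=1$, $\bar q^{(0)}=1-F_0$, $a(t)=\mu t$. Since $a-F*a=F_0$, one has $\bar q\equiv1$ and $\hat a=a$. In particular, \eqref{eq:reg} holds.

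Suppose that conditions 1 and 2 hold. Let $M^0[m](t)=\sum_{i\le m}(\ind{\eta_i^{(0)}\le t}-F_0(t))$ and $\Theta_n^0=-M^0[n]/c_n$. Then
\[
X_n^{(0)}=-(1-F_0)X_n(0)^--M^0[Q_n(0)\wedge n]/c_n\,.
\]
The proof of Theorem \ref{the:gap} applies to the $\eta_i^{(0)}$, with $F_0$ as $F$ and $\hat a\equiv1$ on $\R_+$. So $\Theta_n^0$ obeys the LDP with the deviation function $I^0$ given by \eqref{eq:itheta} for the kernel $F_0(t\wedge t')-F_0(t)F_0(t')$. Also, the events $\{\norm{M^0[m_n]-M^0[n]}_T>\delta c_n\}$ are negligible for every nonrandom sequence $m_n=n+O(c_n)$. By conditioning on $Q_n(0)$, $X_n^{(0)}$ is exponentially equivalent to $\Theta_n^0-(1-F_0)q_0^-$.

Let $I^G(g)=\inf\{I^0(\theta^0)+I^\Theta(\theta):\,\theta^0+\theta=g\}$ and
\[
\mathcal Gq=q-F*q^+-(1-F)q_0^++(1-F_0)q_0^-\,.
\]
Suppose that $Y_n$ obeys the LDP, possibly along a subsequence, with a deviation function $J^Y$ that is finite only on $\bbC_0$. By independence and Theorems \ref{the:general} and \ref{the:gap}, $X_n$ obeys the LDP in $\D$ along the same subsequence with deviation function
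\begin{equation}\label{eq:forward}
q\mapsto\inf\{J^Y(y)+I^G(g):\ y-F*y+g=\mathcal Gq\}\,.
\end{equation}
The sum of the last three terms in \eqref{eq:hw} is $\langle\mathbf h,e_t\rangle$, where $e_t\in\mathbb H$ has components
\begin{equation}\label{eq:et}
\ind{x\le F_0(t)}-F_0(t)\,,\quad\sigma(1-F(t-s))\ind{s\le t}\,,\quad\ind{x\le F(t-s/\mu)}-F(t-s/\mu)\,.
\end{equation}
The inner products of the first components of $e_t$ and $e_{t'}$, and of their third components, are the kernels of $I^0$ and $I^\Theta$, respectively. By the Riesz representation theorem, $I^0(\theta^0)$ is the least value of $\norm{\dot w^0}^2/2$ for which the first of the three terms equals $\theta^0(t)$ for all $t$. Similarly, $I^\Theta(\theta)$ is the least value of $\norm{\dot k}^2/2$ for which the third term equals $\theta(t)$. Furthermore, if $y\in\bbC_0$ and $\dot y=\sigma\dot w-\beta\mu$, then $y-F*y$ is the second term less $\beta F_0$. Thus \eqref{eq:forward} equals $I^Q$ when $J^Y=I^Y$. The sufficiency is proved.

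Suppose now that $X_n$ obeys the LDP with $I^Q$. Since $I^Q(q)<\infty$ implies that $q(0)=q_0$, condition 2 holds. Let $q_\gamma$ solve \eqref{eq:hw} for $\mathbf h=(0,-\gamma\mathbf 1_{[0,1]},0)$, where $\gamma\ge1$. By Lemma \ref{le:renewal}, $q_\gamma$ is continuous and is nonincreasing in $\gamma$. Hence $F*q_\gamma^+(1)$ stays bounded and $q_\gamma(1)\to-\infty$ as $\gamma\to\infty$. So, for every $C$, the open set $\{q:\,\inf_tq(t)<-C\}$ contains $X_n$ with positive probability for all large $n$. As $X_n\ge-\sqrt n/b_n$, condition 1 follows.

By the first part of the proof, $X_n^{(0)}$ and $\Theta_n$ obey LDPs. So, by Theorem \ref{the:known}, every subsequence has a further subsequence along which $(X_n,X_n^{(0)},\Theta_n)$ obeys an LDP. Fix one. A point $(q,x^{(0)},\theta)$ of finite cost has continuous components, with $q(0)=q_0$, $x^{(0)}(0)=-q_0^-$ and $\theta(0)=0$. Let $\mathsf U=\sum_{k\ge0}(F*)^k$ be the inverse of $f\mapsto f-F*f$. By \eqref{eq:kappa}, it is bounded for each $\norm\cdot_T$, and it preserves $\bbC_0$. Apply Lemma \ref{le:trap} with
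\[
v_n=v=-\mathsf U(x^{(0)}+q^-+\theta)\,,\qquad\Lambda_nf(t)=\sup_{s\le t}\bigl(R_n(s)-c_nX_n(s)^-+f(s)\bigr)\,.
\]
The map $\Lambda_n$ is admissible because $R_n-c_nX_n^-$ is integer--valued and vanishes at $0$. By \eqref{eq:queue}, $\hat A_n=R_n-c_nX_n^-+D_n$, so that $\hat A_n=\Lambda_nD_n$. Also,
\[
R_n-c_nX_n^-+f_n=na+c_n(F*v-X_n^{(0)}-X_n^--\Theta_n)\,.
\]
Suppose that $X_n$, $X_n^{(0)}$ and $\Theta_n$ are within $\delta$ of $q$, $x^{(0)}$ and $\theta$ on $[0,T]$. Then the latter function is within $3\delta c_n$ of $B_n$. Since $v$ is continuous, $\sup_{s\le t}B_n(s)-B_n(t)=o(c_n)$ uniformly on $[0,T]$. So $\norm{\Lambda_nf_n-B_n}_T\le4\delta c_n$ for large $n$. Outside negligible events, it follows that $\norm{\hat A_n-B_n}_T\le(3+4Le^T)\delta c_n$, and that
\[
Y_n=(\hat A_n-na)/c_n+X_n^+-X_n(0)^+
\]
is within $(5+4Le^T)\delta$ of $v+q^+-q_0^+$ on $[0,T]$. By Lemma \ref{le:contraction}, $Y_n$ obeys the LDP along the subsequence with a deviation function $J^Y$ that is finite only on $\bbC_0$.

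It remains to prove that $J^Y=I^Y$. By the uniqueness of deviation functions, \eqref{eq:forward} equals $I^Q$. Let $0<t_1<\ldots<t_m$ and $\ell(f)=\sum_j\lambda_jf(t_j)$. Each pair $(y,g)$ of finite cost determines exactly one $q$ in \eqref{eq:forward}, and $\mathsf U\mathcal Gq=y+\mathsf Ug$. Hence
\[
\sup_q\bigl(\ell(\mathsf U\mathcal Gq)-I^Q(q)\bigr)=\sup_y\bigl(\ell(y)-J^Y(y)\bigr)+\sup_g\bigl(\ell(\mathsf Ug)-I^G(g)\bigr)\,,
\]
and the same identity holds with $I^Y$ in place of $J^Y$. The last supremum is finite, since $\norm g_T^2$ is bounded by a multiple of $I^G(g)$. So the deviation functions $J_m$ and $I_m$ induced by $J^Y$ and $I^Y$ under $y\mapsto(y(t_1),\ldots,y(t_m))$ have the same Legendre transform.

As $I_m$ is a strictly convex quadratic function, $J_m\ge I_m$. Given $u\in\R^m$, let $\lambda=\nabla I_m(u)$. A maximising sequence for $\lambda\cdot u'-J_m(u')$ is also maximising for $\lambda\cdot u'-I_m(u')$, so it converges to $u$. Lower semicontinuity gives $J_m(u)\le I_m(u)$. Thus $J_m=I_m$. A deviation function that is finite only on $\bbC_0$ is, on $\bbC_0$, the supremum of the induced finite--dimensional ones, because its level sets are compact. Hence $J^Y=I^Y$. The subsequence being arbitrary, condition 3 holds.
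\end{proof}

\section{Computing the deviation function}\label{sec:eval}

For absolutely continuous $F$, $I^Q$ is related in \cite[Section 4]{Puh23} to a Fredholm equation. On bounded intervals, that calculation can be carried out for every $F$. Let $\mathsf F$ be the operator $p\mapsto F*p$ on $\mathbb L_2([0,T])$, let $\mathsf F^*$ be its adjoint, and let
\[
\mathsf K_Tp=\mu(1-\mathsf F\mathsf F^*)p+\sigma^2(1-\mathsf F)(1-\mathsf F^*)p-F_0'\int_0^Tp\,dF_0\,.
\]

\begin{theorem}
The operator $\mathsf K_T$ has a bounded inverse. Let $q\in\D$ and $g=\mathcal Gq+\beta F_0$, with $\mathcal G$ as in the proof of Theorem \ref{the:hw}. If $g(0)=0$ and $g$ is absolutely continuous with a locally square integrable derivative, then
\[
I^Q(q)=\frac12\sup_{T>0}\int_0^T\dot g(t)\,(\mathsf K_T^{-1}\dot g)(t)\,dt\,.
\]
Otherwise, $I^Q(q)=\infty$.
\end{theorem}

\begin{proof}
Extend $p\in\mathbb L_2([0,T])$ by zero, so that $\mathsf F^*p(s)=Ep(s+\eta_1)$. Let $\mathsf Bp\in\mathbb H$ have components
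\[
p(F_0^{-1}(x))-\int_0^Tp\,dF_0\,,\qquad\sigma(p-\mathsf F^*p)(s)\,,\qquad p(s/\mu+F^{-1}(x))-\mathsf F^*p(s/\mu)\,,
\]
where $F_0^{-1}$ and $F^{-1}$ are quantile functions. The squared norms of the first and third components are $\mu\int p^2(1-F)\,dt-(\int p\,dF_0)^2$ and $\mu\int p^2F\,dt-\mu\norm{\mathsf F^*p}^2$. Hence $\mathsf K_T=\mathsf B^*\mathsf B\ge\sigma^2(1-\mathsf F)(1-\mathsf F^*)$. Since $\norm{\mathsf F^k}\le e^T\kappa^k$, the operator $1-\mathsf F$ has a bounded inverse, and therefore so has $\mathsf K_T$.

By \eqref{eq:et}, $\mathsf B\mathbf 1_{[0,t]}=e_t$ for $t\le T$. So \eqref{eq:hw} holds on $[0,T]$ if and only if $g(t)=\int_0^t\mathsf B^*\mathbf h(s)\,ds$ there. The solution of $\mathsf B^*\mathbf h=\dot g$ of least norm is $\mathsf B\mathsf K_T^{-1}\dot g$, and its squared norm is the integral in the statement. If these norms are bounded in $T$, then a weak limit point as $T\to\infty$ satisfies \eqref{eq:hw} for all $t$.
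\end{proof}

The following example shows that the Skorohod topology cannot be used in part 1 of Theorem \ref{the:general}. Let the queue start empty, let the arrivals be Poisson of rate $2n$ and let $\eta_i=1$. Then $\Theta_n=0$, the cost of $y$ is $\int_0^\infty\dot y(t)^2\,dt/4$, and $\bar q(t)=2t$ for $t\le1$. By \eqref{eq:limit}, $x=y$ on $[0,1]$ and
\[
x(t)=\begin{cases}
y(t)-y(t-1)\,,&1\le t<3/2\,,\\
y(3/2)-y(1/2)+y(1/2)^+\,,&t=3/2\,,\\
y(t)\,,&3/2<t\le2\,.
\end{cases}
\]
This function is discontinuous unless $y(1/2)=0$, so $X_n$ obeys no LDP in $\D$. Nevertheless, $X_n(3/2)$ obeys the LDP, by part 1 of Theorem \ref{the:general}. Minimising $u_1^2/4+u_2^2/2$ subject to $u_1+u_2^+=u$ shows that its deviation function is $u^2/6$ for $u\ge0$ and $u^2/4$ for $u\le0$.

\appendix

\section{Large deviation tools}\label{sec:ld}

Random elements $Z_n$ of a complete separable metric space are exponentially tight if the infimum of $\limsup_nP(Z_n\notin H)^{1/b_n^2}$ over compact sets $H$ is zero. Processes $Z_n$ with paths in $\D$ are $\bbC$--exponentially tight if $Z_n(t)$ is exponentially tight for each $t$ and, for all $T>0$ and $\delta>0$,
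\begin{equation}\label{eq:modulus}
\lim_{\gamma\to0}\limsup_{n\to\infty}P\Bigl(\sup_{s,t\le T,\ \abs{t-s}\le\gamma}\abs{Z_n(t)-Z_n(s)}>\delta\Bigr)^{1/b_n^2}=0\,.
\end{equation}
For the following facts, see Puhalskii \cite{Puh91,Puh01}, Dembo and Zeitouni \cite[Chapter 4]{DemZei98} and \cite[Appendix A]{Puh23}.

\begin{theorem}\label{the:known}
In complete separable metric spaces, the following hold.
\begin{enumerate}
\item A sequence that obeys the LDP is exponentially tight, and its deviation function is unique. An exponentially tight sequence obeys an LDP along a subsequence.
\item Independent sequences that obey LDPs obey the LDP jointly, with the sum of the deviation functions. Exponentially equivalent sequences obey the same LDPs.
\item Let processes $Z_n$ with paths in $\D$ satisfy \eqref{eq:modulus}, and let every vector $(Z_n(t_1),\ldots,Z_n(t_m))$ obey the LDP with a deviation function $I_{t_1,\ldots,t_m}$. Then $Z_n$ obeys the LDP in $\D$. The deviation function is the supremum of the $I_{t_1,\ldots,t_m}(z(t_1),\ldots,z(t_m))$ for continuous $z$ and is infinite otherwise.
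\end{enumerate}
\end{theorem}

The next lemma is a variant of the extended contraction principle, cf.\ \cite{Puh01}.

\begin{lemma}\label{le:contraction}
Let $\xi_n$ obey the LDP in a metric space with deviation function $J$, and let $Z_n$ take values in a topological space $\mathbb E$. Let $\Phi$ be a continuous map from $\{J<\infty\}$ to a Hausdorff subspace of $\mathbb E$. Suppose that, whenever $J(\xi)<\infty$ and $G$ is an open set containing $\Phi(\xi)$, there is an open set $O$ containing $\xi$ such that the events $\{\xi_n\in O,\,Z_n\notin G\}$ are negligible. Then $Z_n$ obeys the LDP with deviation function $I(z)=\inf\{J(\xi):\,\Phi(\xi)=z\}$.
\end{lemma}

\begin{proof}
The infimum is attained when it is finite, so $\{I\le\gamma\}=\Phi(\{J\le\gamma\})$ is compact. With $\xi$, $G$ and $O$ as in the statement,
\[
P(Z_n\in G)\ge P(\xi_n\in O)-P(\xi_n\in O,\,Z_n\notin G)\,,
\]
which gives the lower bound. Let $H$ be closed and $\gamma<\inf_HI$. Then $\Phi$ maps the compact set $\{J\le\gamma\}$ into $G=\mathbb E\setminus H$. Cover $\{J\le\gamma\}$ by finitely many of the associated sets $O$, with union $O'$. The events $\{\xi_n\in O',\,Z_n\in H\}$ are negligible, and $\limsup_nP(\xi_n\notin O')^{1/b_n^2}\le e^{-\gamma}$. The upper bound follows.
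\end{proof}

\section{Nonlinear renewal equations}\label{sec:renewal}

By \eqref{eq:kappa}, $f\mapsto F*f$ is a contraction for each of the seminorms $\sup_{t\le T}e^{-t}\abs{f(t)}$. In addition,
\begin{equation}\label{eq:cont}
F*f(t)+(1-F(t))f(0)=Ef((t-\eta_1)^+)\,,
\end{equation}
which is continuous in $t$ whenever $f$ is continuous, even if $F$ has atoms.

The system \eqref{eq:fluid} reduces to the equation
\[
\hat a=\bigl((\bar q_0-1)^++a\bigr)\wedge\bigl(1-\bar q^{(0)}+F*\hat a\bigr)\,.
\]
Its righthand side is a contraction that preserves the set of nondecreasing functions in $\bbC_0$. This proves the assertions made after \eqref{eq:fluid}.

\begin{lemma}\label{le:renewal}
Let $\psi(t,u)$ be a Borel function that is nondecreasing and $1$--Lipschitz in $u$, with $\psi(t,0)=0$. For $z\in\bbB$, the equation $x=z+F*\psi(\cdot,x(\cdot))$ has a unique solution in $\bbB$, which is the locally uniform limit of the Picard iterates from any starting point in $\bbB$. Furthermore:
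\begin{enumerate}
\item the solutions for $z$ and $z'$ satisfy $\norm{x-x'}_T\le e^T(1-\kappa)^{-1}\norm{z-z'}_T$;
\item $x$ is nondecreasing in $z$ and in $\psi$, and if functions $\psi_\epsilon$ with the same properties decrease to $\psi$ pointwise, then the solutions $x_\epsilon$ decrease to $x$ pointwise;
\item if $\psi$ and $z-(1-F)\psi(0,z(0))$ are continuous, then $x$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Existence, uniqueness, the convergence of the iterates and part 1 follow from the contraction property. The iterates are monotone in $z$ and $\psi$, and hence so is $x$. Thus the $x_\epsilon$ decrease to some $x_*\ge x$. By the Lipschitz property, $\psi_\epsilon(t,x_\epsilon(t))\to\psi(t,x_*(t))$ for every $t$. By bounded convergence, $x_*$ solves the equation, so $x_*=x$. Under the hypotheses of part 3, \eqref{eq:cont} shows that the iteration preserves the set of continuous functions that equal $z(0)$ at $0$.
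\end{proof}

\end{document}
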